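\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Lk}[1]{\mathsf{L}^{#1}}
\newcommand{\Ck}[1]{\mathsf{C}^{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof of Near-Optimal Lower Bounds on\\
Quantifier Depth and Weisfeiler--Leman Refinement Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkholz and Nordstr\"om constructed $n$-element structures that $k$-variable
first-order logic can tell apart, but only with quantifier depth
$n^{\Omega(k/\log k)}$, even when counting is allowed. We give a short,
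self-contained proof of their theorem, with the stronger bound $n^{\Omega(k)}$.
The structures encode a single cycle of parity constraints on nearly disjoint
sets. The proof needs no pebble games, pyramids, expanders or hardness
condensation lemma.

A separate short argument, which does use expansion, recovers the accompanying
trade-off for logics with many more than $k$ variables.
\end{abstract}

\section{Introduction}\label{sec:intro}

First-order logic with a supply of only $k$ variables, which may be quantified
repeatedly, is denoted $\Lk{k}$. Allowing also the counting quantifiers
$\exists^{\ge c}z$ gives the logic $\Ck{k}$. Two variables are enough to follow
a walk from a marked vertex of a digraph, as in
\begin{equation}\label{eq:walk}
  \varphi_0(z)=P(z),\qquad
  \varphi_{j+1}(z)=\exists w\,\bigl(\varphi_j(w)\wedge E(w,z)\bigr),
\end{equation}
where $\varphi_j(w)$ is $\varphi_j(z)$ with the two variable names exchanged.
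Each step costs a quantifier, and without a third variable one cannot speed
this up by halving the walk. We show that the same phenomenon, with tuples in
place of vertices, accounts for quantifier depth $n^{\Omega(k)}$.

\subsection{Quantifier Depth}

If $\Ck{k}$ distinguishes two $n$-element structures, then it does so with
quantifier depth $n^{O(k)}$~\cite{IL90}. The main theorem of Berkholz and
Nordstr\"om~\cite[Theorem~1.1]{BN16} says that this is nearly tight: there are
constants $\varepsilon>0$ and $K_0$ such that, whenever
$K_0\le k\le n^{1/12}$, some pair of $n$-element $(k-1)$-ary structures is
distinguished in $\Lk{k}$ but agrees on all $\Lk{k}$ and $\Ck{k}$ sentences up
to depth $n^{\varepsilon k/\log k}$. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $k\ge30$ and $n\ge256k$. There are two $n$-element structures, with two
relations of arity at most $k-1$, that are distinguished by an $\Lk{k}$
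sentence but satisfy the same $\Ck{k}$ sentences, and hence the same $\Lk{k}$
sentences, up to quantifier depth
\[
  \Bigl(\frac{n}{256k}\Bigr)^{k/15}.
\]
\end{theorem}

If $30\le k\le n^{1/12}$, then $256k\le k^3\le n^{1/4}$, so the theorem applies
and the depth is at least $n^{k/20}$. This gives the theorem of~\cite{BN16}
over its whole range, with $K_0=30$ and $\varepsilon=1/20$, and without the
factor $\log k$. (For arity exactly $k-1$, add an empty relation.) The bound
also remains meaningful for much larger $k$: it is $2^{\Omega(n)}$ for
$k=\lfloor n/512\rfloor$.

Berkholz and Nordstr\"om also obtain a trade-off in which the lower bound
survives a large increase in the number of variables. It is not needed for
Theorem~\ref{thm:main}, but it too has a short proof.

\begin{theorem}\label{thm:tradeoff}
Let $1200\le k\le K\le n^{1/4}$. There are two $n$-element structures of arity
at most $k-1$ that are distinguished by an $\Lk{k}$ sentence but satisfy the
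same $\Ck{K}$ sentences up to quantifier depth $n^{k/120}$.
\end{theorem}

\subsection{The Weisfeiler--Leman Algorithm}

The $d$-dimensional Weisfeiler--Leman algorithm ($d$-WL) colours the $d$-tuples
of a structure by their atomic types and refines this colouring until it is
stable. Its refinement steps correspond to quantifier depth in
$\Ck{d+1}$~\cite{CFI92,IL90}. The theorems above therefore imply the following
strengthening of Theorems~1.2 and~1.3 in~\cite{BN16}.

\begin{corollary}\label{cor:wl}
\textup{(a)} For $30\le d\le n^{1/12}$ there is an $n$-element structure of
arity at most $d$ on which $d$-WL takes $n^{\Omega(d)}$ refinement steps to
stabilize.

\textup{(b)} For every $c>1$ and all large $n$ there is an $n$-element
structure on which $d$-WL takes $n^{\Omega(\log^c n)}$ steps for every $d$ with
$\log^c n\le d\le n^{1/7}$.
\end{corollary}

\subsection{Previous Lower Bounds}

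Before~\cite{BN16}, the known lower bounds were linear in
$n$~\cite{CFI92,Fur01}. The proof in~\cite{BN16} has two stages. It first
analyses a pebble game on XOR formulas over Immerman's high-dimensional
pyramids~\cite{Imm81}. It then reduces the number of variables by Razborov's
hardness condensation~\cite{Raz16}, which involves boundary expanders, closures
of vertex sets, and a simulation of one game by another.

The factor $\log k$ was first removed by Grohe, Lichter and
Neuen~\cite{GLN25}, whose work is the closest to ours. They replace the
pyramids by layered expanders and keep the condensation stage, obtaining the
bound $n^{\Omega(k)}$ of Theorem~\ref{thm:tradeoff} for $n\ge CK^8k^6$ with $C$
a constant. Grohe, Lichter, Neuen and Schweitzer~\cite{GLNS25} then proved an
$\Omega(n^{d/2})$ bound for $d$-WL on graphs, by analysing a cops-and-robber
game on compressed grids, and de~Rezende et al.~\cite{dRFJNP25} extended this
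to a trade-off. For fixed $d\ge3$, the best upper bound is $O(n^{d-1})$, due to
D\"oring and Neuen~\cite{DN26}. Thus the exponent $\Omega(k)$ is not new, and
\cite{GLNS25} has a better constant and smaller arity. Our contribution is the
simplicity of the proof.

\subsection{Discussion of Techniques}

Consider the equations $y_0=0$ and $y_i=y_{i+1}$ around a long cycle, with one
link far from $y_0$ changed to a disequality. If only two unknowns can be
considered at a time, the contradiction is found only by walking around the
cycle. We replace each $y_i$ by the sum of a set $S_i$ of just under $k/2$
Boolean variables. If these sets are nearly disjoint, then $k$ variables have
room for two of them but not for three, so nothing has changed. Yet a pool of
about $n/2$ variables contains $n^{\Omega(k)}$ such sets.

Substituting sums from a small pool of variables is Razborov's
idea~\cite{Raz16}, brought to logic in~\cite{BN16}. The analysis there allows
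$k$ pebbles on the new formula to act like $k$ pebbles on the old one. The old
formula must then be refutable with very few pebbles and yet resist many, which
is the reason for pyramids or layered expanders. We observe that $k$ new
variables are worth only \emph{two} old ones, so a cycle suffices.

The other ingredients are known. Leaving too few pebbles for binary search is
also the mechanism in~\cite{Fur01,GLNS25}. Our encoding of XOR formulas is that
of~\cite{BN16} without the unary predicates, and goes back
to~\cite{Imm81,CFI92}. Nearly disjoint sets are the designs of Nisan and
Wigderson~\cite{NW94}, and we find them by Gilbert's greedy
argument~\cite{Gil52}. Closing a system of equations under short sums is a
standard device~\cite{BI10,Gri01,Sch08}, used for quantifier depth
in~\cite{GLN25}. Our Lemma~\ref{lem:logic} is a variant of it, proved with
bijections in the manner of Hella~\cite{Hel96}. The construction behind
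Theorem~\ref{thm:tradeoff} is essentially that of~\cite{GLN25}; there we only
shorten the analysis.

\subsection{Outline of This Paper}

Section~\ref{sec:xor} reduces quantifier depth to adding linear equations.
Section~\ref{sec:lemmas} states two lemmas and derives Theorem~\ref{thm:main},
and Section~\ref{sec:cycle} proves these lemmas. That completes the proof of
the main theorem. Section~\ref{sec:layers} and Appendix~\ref{app:exp} prove
Theorem~\ref{thm:tradeoff}, and Section~\ref{sec:concl} contains final remarks.

\section{From XOR Formulas to Relational Structures}\label{sec:xor}

Fix $n$ and a set $V$ of $m=\lfloor n/2\rfloor$ Boolean variables. An
\emph{XOR clause} of width $\ell$ is a pair $(\vec x,a)$ with
$\vec x\in V^\ell$ and $a\in\Ftwo$. It stands for the equation
$x_1+\dots+x_\ell=a$ over $\Ftwo$. Entries of $\vec x$ may repeat, and the
\emph{support} of a sum or an equation is the set of variables that do not
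cancel. An \emph{XOR formula} $F$ is a set of clauses with pairwise different
tuples.

A \emph{lift} of $\vec x$ is a tuple $((x_1,b_1),\dots,(x_\ell,b_\ell))$ with
$b_i\in\Ftwo$, and its \emph{parity} is $b_1+\dots+b_\ell$. The structures
$\A(F)$ and $\B(F)$ both have domain $V\times\Ftwo$, plus one isolated element
if $n$ is odd, so they have exactly $n$ elements. They have an $\ell$-ary
relation $R_\ell$ for each width $\ell$ occurring in $F$. Every clause
$(\vec x,a)$ of width $\ell$ contributes to $R_\ell$
\begin{center}
the lifts of $\vec x$ of parity $0$ in $\A(F)$,\qquad
the lifts of $\vec x$ of parity $a$ in $\B(F)$.
\end{center}

Given $k$, let $F_0$ be the set of equations of $F$. Obtain $F_{r+1}$ from
$F_r$ by including the sum of any two equations of $F_r$ whose supports
\emph{together} contain at most $k$ variables. We say that $F$ is
\emph{$k$-refutable in $r$ rounds} if $F_r$ contains the equation $0=1$.

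\begin{lemma}\label{lem:logic}
If $F$ is not $k$-refutable in $r$ rounds, then $\A(F)$ and $\B(F)$ satisfy the
same $\Ck{k}$ sentences of quantifier depth at most $r$.
\end{lemma}

\begin{proof}
An assignment $\alpha\colon V\to\Ftwo$ permutes the domain by
$(x,b)^\alpha=(x,b+\alpha(x))$, fixing the isolated element. Call $\alpha$
\emph{$r$-consistent on} $D\subseteq V$ if it satisfies every equation in $F_r$
with support contained in $D$. This property passes to smaller $r$ and to
subsets of $D$. We prove the following for all $r$, by induction on the
$\Ck{k}$ formula $\varphi$.
\begin{quote}
Let $\varphi$ have depth at most $r$, let $\vec u$ be elements assigned to its
free variables, and let $D$ be the set of Boolean variables occurring in
$\vec u$. If $\alpha$ is $r$-consistent on $D$, then
$\A(F)\models\varphi(\vec u)$ if and only if
$\B(F)\models\varphi(\vec u^{\,\alpha})$.
\end{quote}
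The lemma is the case $D=\emptyset$, where consistency just says that $0=1$ is
not in $F_r$.

Equalities are preserved because $\alpha$ acts as a permutation. Consider an
atom with relation $R_\ell$. If its argument is not a lift of the tuple of a
clause, the atom is false on both sides. If it is a lift of $\vec x$ for a
clause $(\vec x,a)$, then $\alpha$ satisfies this clause and so changes the
parity by $a$, as required. Boolean connectives are immediate.

Now let $\varphi=\exists^{\ge c}z\,\psi$, which includes the ordinary
quantifier as $c=1$. Since $z$ is not free in $\varphi$, we have $|D|\le k-1$.
We redefine $\alpha$ outside $D$, which does not affect $\vec u^{\,\alpha}$.
For $x\notin D$, consider the equations in $F_{r-1}$ whose support contains $x$
and lies in $D\cup\{x\}$. Given the values of $\alpha$ on $D$, each of them
demands one value for $x$. Any two of them involve at most $k$ variables
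together, so their sum is in $F_r$. This sum has support in $D$ and is
therefore satisfied by $\alpha$, which means that the two demands agree. Let
$\alpha(x)$ be the common demand, or $0$ if there is none.

Now $\alpha$ is $(r-1)$-consistent on $D\cup\{x\}$ for every $x\in V$. By
induction, the permutation $v\mapsto v^\alpha$ maps
$\{v:\A(F)\models\psi(\vec u,v)\}$ onto
$\{v:\B(F)\models\psi(\vec u^{\,\alpha},v)\}$. So these sets have the same
size.
\end{proof}

\section{Technical Lemmas and Proofs of Main Results}\label{sec:lemmas}

Call a family of $s$-element sets \emph{nearly disjoint} if any two of its
members share fewer than $s/7$ elements. The first lemma supplies many such
sets, and the second turns them into a hard formula.

\begin{lemma}\label{lem:sets}
For $1\le s\le m$ there is a nearly disjoint family of at least
$(m/(128s))^{s/7}$ subsets of $V$ of size $s$.
\end{lemma}

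\begin{lemma}[Main technical lemma]\label{lem:cycle}
Let $k\ge30$, $s=\lfloor(k-1)/2\rfloor$ and $T\ge1$. Suppose that $V$ has
$2T+1$ nearly disjoint subsets of size $s$. Then there is an XOR formula $F$
over $V$, with clauses of widths $s$ and $2s$, such that
\begin{enumerate}
\item[\textup{(a)}] an $\Lk{k}$ sentence distinguishes $\A(F)$ from $\B(F)$, but
\item[\textup{(b)}] $F$ is not $k$-refutable in $T$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=\lfloor(k-1)/2\rfloor$ and $T=\lfloor(n/(256k))^{k/15}\rfloor\ge1$. We
have $m/s\ge(n-1)/(k-1)\ge n/k$ and $s/7\ge(k-2)/14\ge k/15\ge2$. So
Lemma~\ref{lem:sets} provides at least
\[
  \Bigl(\frac{n}{128k}\Bigr)^{s/7}
  =2^{s/7}\Bigl(\frac{n}{256k}\Bigr)^{s/7}\ge 4T\ge2T+1
\]
nearly disjoint sets. Take $F$ from Lemma~\ref{lem:cycle}. The structures
$\A(F)$ and $\B(F)$ have $n$ elements and arity $2s\le k-1$, and they are
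distinguished in $\Lk{k}$. By Lemma~\ref{lem:logic} they agree on $\Ck{k}$ up
to depth $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wl}]
We use the standard correspondence of~\cite{CFI92,IL90}, as stated
in~\cite[Section~2]{GLN25}. Let $d\ge2$, and let $\A$ and $\B$ be structures of
arity at most $d$ that are distinguished in $\Ck{d+1}$. If $d$-WL stabilizes on
$\A$ after $r$ steps, then it distinguishes $\A$ from $\B$ after at most $r+1$
steps, and so does a $\Ck{d+1}$ sentence of depth at most $r+d+1$.

For (a), apply Theorem~\ref{thm:main} with $k=d+1$. Since
$256k\le d^3\le n^{1/4}$, we get $r>n^{d/20}-d-1$. For (b), apply
Theorem~\ref{thm:tradeoff} with $k=\lceil\log^c n\rceil+1$ and
$K=\lfloor n^{1/4}\rfloor$. Every $d$ in the stated range has $k\le d+1\le K$,
so $r>n^{k/120}-d-1$.
\end{proof}

\section{XOR Formulas over a Cycle}\label{sec:cycle}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
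Take a maximal nearly disjoint family of $s$-subsets of $V$, and let
$t=\lceil s/7\rceil$. By maximality, every $s$-subset of $V$ shares at least
$t$ elements with some member. A uniformly random $s$-subset does so with a
fixed member with probability at most
$\binom{s}{t}(s/m)^t\le2^s(s/m)^{s/7}=(128s/m)^{s/7}$. Hence there are at least
$(m/(128s))^{s/7}$ members.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Name the sets $S_{-T},\dots,S_T$. Let the tuple $\vec x_i$ list $S_i$, and
write $y_i=\sum_{x\in S_i}x$ and $y_I=\sum_{i\in I}y_i$. The formula $F$
consists of the equations
\begin{equation}\label{eq:cycle}
  y_0=0,\qquad y_i+y_{i+1}=0\quad(-T\le i<T),\qquad y_T+y_{-T}=1,
\end{equation}
written as the clauses $(\vec x_0,0)$, $(\vec x_i\vec x_{i+1},0)$ and
$(\vec x_T\vec x_{-T},1)$. We call all but the first of these equations
\emph{links}, and the last one the \emph{twisted link}.

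\medskip\noindent\emph{Part (a).}
Take two $s$-tuples $\vec z,\vec w$ of first-order variables, $2s<k$ in all,
and imitate~\eqref{eq:walk}:
\[
  \varphi_0(\vec z)=R_s(\vec z),\qquad
  \varphi_{j+1}(\vec z)=\exists\vec w\,
  \bigl(\varphi_j(\vec w)\wedge R_{2s}(\vec w,\vec z)\bigr).
\]
In both structures, $\varphi_0$ defines the lifts of $\vec x_0$ of parity $0$.
The relation $R_{2s}$ leads from a lift of one tuple to all lifts of the next
tuple on the cycle that have the same parity. The only exception is the twisted
link in $\B(F)$, where the parity is reversed. Hence $\varphi_{2T+1}$ defines
the lifts of $\vec x_0$ of parity $0$ in $\A(F)$, and those of parity $1$ in
$\B(F)$. The sentence
$\exists\vec z\,(\varphi_{2T+1}(\vec z)\wedge R_s(\vec z))$ is thus true in
$\A(F)$ and false in $\B(F)$.

\medskip\noindent\emph{Part (b).}
We first check that $k$ variables have no room for three of the sets.

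\begin{claim}\label{cl:room}
If $|I|,|J|\le2$ and the supports of $y_I$ and $y_J$ together contain at most
$k$ variables, then $|I\cup J|\le2$.
\end{claim}

Suppose that $\ell=|I\cup J|$ is $3$ or $4$. Each of the $\ell$ sets $S_i$ with
$i\in I\cup J$ has more than $s-(\ell-1)s/7$ elements that lie in none of the
others. Such an element cannot cancel, so it is in the support of $y_I$ or of
$y_J$. Since $s\ge14$, the two supports contain more than
$\ell(8-\ell)s/7\ge15s/7\ge2s+2\ge k$ variables, a contradiction.

It follows that information spreads from $y_0$ by only one link per round.

\begin{claim}\label{cl:spread}
For $r\le T$, every equation in $F_r$ is a link or has the form $y_I=0$ with
$|I|\le2$ and $I\subseteq[-r,r]$.
\end{claim}

This is clear for $r=0$. Assume it for some $r<T$, and consider two equations
of $F_r$, with left-hand sides $y_I$ and $y_J$ as in the claim, that are added
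in the next round. By Claim~\ref{cl:room}, $|I\cup J|\le2$.
\begin{itemize}
\item If both have the second form, then so does their sum.
\item If both are links, then they are the same link, and the sum is
  $y_\emptyset=0$.
\item Otherwise, say, the first is a link and the second is $y_J=0$ with
  $J\subseteq[-r,r]$. Then $J\subseteq I$. If $J=\emptyset$, the sum is the
  link itself. If not, the link has an end in $[-r,r]$. As $r<T$, it is not
  the twisted link, and $I\subseteq[-r-1,r+1]$. The sum is
  $y_{I\setminus J}=0$.
\end{itemize}
This proves Claim~\ref{cl:spread}. In particular, the only equation in $F_T$
with right-hand side $1$ is the twisted link, and it is not $0=1$ because
$S_T\ne S_{-T}$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{XOR Formulas over Layered Expanders}\label{sec:layers}

With $3s$ variables one can bisect the cycle, so Theorem~\ref{thm:tradeoff}
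needs a different formula. Following~\cite{GLN25}, we use many layers joined by
expanders. Both the expanders and the substitution come from the next lemma, a
routine union bound given in Appendix~\ref{app:exp}.

\begin{lemma}\label{lem:exp}
Let $s,L,N$ be positive integers and $X$ a finite set with
$N\le\frac12\bigl(|X|/(16sL)\bigr)^{s/4}$. Then there are $N$ tuples in $X^s$
such that, in any $\ell\le L$ of them taken together, at least $s\ell/2$
elements of $X$ occur exactly once.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Put $s=\lfloor(k-1)/9\rfloor$, $T=\lfloor n^{k/120}\rfloor$, $H=T+K+1$ and
$W=2^{17}K^2$. Take layers $0,\dots,H$ of $W$ vertices each, and fix a vertex
$o$ in layer $H$. By Lemma~\ref{lem:exp}, with tuples of length $8$, $L=2K$ and
$N=|X|=W$, we can give each vertex above layer $0$ a list of eight
\emph{predecessors} in the layer just below it so that
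\begin{equation}\label{eq:exp}
  |\Gamma(U)|\ge4|U|\qquad\text{whenever }|U|\le2K.
\end{equation}
Here $U$ is a set of vertices above layer $0$, and $\Gamma(U)$ is the set of
vertices that occur an odd number of times in their lists. (Apply the lemma to
each layer separately and add up.) Note that $\Gamma$ commutes with the
symmetric difference~$\sd$.

Since $n\ge K^4>2^{40}$, we have $W\le n/8$, so there are at most
$\frac14n^{k/120+1}$ vertices. Moreover $m/(32sK)\ge n^{1/2}/12\ge n^{1/3}$ and
$s/12\ge(k-9)/108\ge k/120+1$. So Lemma~\ref{lem:exp}, with $X=V$ and $L=2K$,
also gives a tuple $\vec x_p\in V^s$ for every vertex $p$. Let $y_p$ be the sum
of its entries and $y_I=\sum_{p\in I}y_p$. Then
\begin{equation}\label{eq:supp}
  y_I\text{ has support of size at least }|I|
  \qquad\text{whenever }|I|\le2K.
\end{equation}
In particular, the tuples $\vec x_p$ are distinct. Let $F$ consist of the
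clauses
\begin{itemize}
\item $(\vec x_p,0)$ for each $p$ in layer $0$,
\item $(\vec x_p\vec x_{q_1}\cdots\vec x_{q_8},0)$ for each other $p$, with
  predecessors $q_1,\dots,q_8$, and
\item $(\vec x_o,1)$.
\end{itemize}
Their widths are at most $9s\le k-1$.

\medskip\noindent\emph{The distinguishing sentence.}
Using $9s$ variables, let $\varphi_0(\vec z)=R_s(\vec z)$ and
\[
  \varphi_{j+1}(\vec z)=\exists\vec w_1\cdots\exists\vec w_8\,
  \Bigl(R_{9s}(\vec z,\vec w_1,\dots,\vec w_8)\wedge
  \bigwedge_{i=1}^8\varphi_j(\vec w_i)\Bigr).
\]
As $o$ is nobody's predecessor, induction shows that for $1\le j\le H$ the
formula $\varphi_j$ defines, in both structures, the lifts of parity $0$ of the
tuples $\vec x_p$ with $p$ in layer $j$. So
$\exists\vec z\,(\varphi_H(\vec z)\wedge R_s(\vec z))$ is true in $\A(F)$ and
false in $\B(F)$.

\medskip\noindent\emph{The lower bound.}
Form the sets $F_r$ with the bound $K$ in place of $k$. All their equations
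have support of size at most $K$. Write $O_0=\emptyset$ and $O_1=\{o\}$.

\begin{claim}\label{cl:layers}
Every equation in $F_r$ can be written as $y_I=a$ with $|I|\le K$ in such a way
that, for some set $U$ of at most $K$ vertices above layer $r$,
\begin{equation}\label{eq:inv}
  I\ \text{ and }\ U\sd\Gamma(U)\sd O_a\ \text{ coincide above layer }r.
\end{equation}
\end{claim}

For $r=0$, take $U=\{p\}$ for a clause of the second kind and $U=\emptyset$ for
the others. An equation in $F_{r+1}$ is a sum of at most two equations in
$F_r$. Taking symmetric differences, we obtain $I$ and $U$ of size at most $2K$
that satisfy~\eqref{eq:inv}, with $U$ above layer $r$. By~\eqref{eq:supp}, in
fact $|I|\le K$.

Let $U'$ be the part of $U$ above layer $r+1$. Replacing $U$ by $U'$ changes
$U\sd\Gamma(U)$ only in layers $r$ and $r+1$, so \eqref{eq:inv} holds for $U'$
and $r+1$. Furthermore, $\Gamma(U')$ is the part of $\Gamma(U)$ above layer
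$r$, so it is contained in $I\cup U\cup\{o\}$ by~\eqref{eq:inv}. Now
\eqref{eq:exp} gives $4|U'|\le3K+1$, and hence $|U'|\le K$. This proves the
claim.

Suppose that $F_T$ contains $0=1$, and take $I$ and $U$ from the claim. Then
$a=1$, and $I=\emptyset$ by~\eqref{eq:supp}. Thus $U$ coincides with
$\Gamma(U)\sd\{o\}$ above layer $T$. Since $\Gamma(U)$ avoids layer $H$, we get
$o\in U$. If $U$ meets a layer $j\ge T+2$, then $\Gamma(U)$ meets layer $j-1$
by~\eqref{eq:exp}, and therefore so does $U$. Hence $U$ meets all $H-T=K+1$
layers above layer $T$, contradicting $|U|\le K$. So $F$ is not $K$-refutable
in $T$ rounds, and Lemma~\ref{lem:logic} completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Quantifier depth $n^{\Omega(k)}$ is already needed to tell two cycles from one
cycle of twice the length, once the vertices are encoded as parities of nearly
disjoint sets. Expansion entered only when we asked for a bound that withstands
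many more variables.

We have not optimized the constants. As in~\cite{BN16,GLN25}, our relations
have arity $\Theta(k)$, and it would be interesting to have an equally short
proof for graphs. The gap between the exponents $d/2$ and $d-1$ for
$d$-WL~\cite{GLNS25,DN26} also remains.

\appendix
\section{Existence of Expanding Families}\label{app:exp}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Choose all entries of the $N$ tuples independently and uniformly from $X$. Fix
$\ell$ of the tuples, where $1\le\ell\le L$, and reveal their $s\ell$ entries
one at a time. Call an entry a \emph{repeat} if it equals an earlier one. Given
the earlier entries, this has probability at most $sL/|X|$, which is less than
$1$ by the hypothesis. If there are at most $s\ell/4$ repeats, then at least
$s\ell/2$ elements occur exactly once. The probability of more repeats is at
most
\[
  2^{s\ell}\Bigl(\frac{sL}{|X|}\Bigr)^{s\ell/4}
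  =\Bigl(\frac{16sL}{|X|}\Bigr)^{s\ell/4}\le(2N)^{-\ell}.
\]
There are at most $N^\ell$ ways to choose the $\ell$ tuples, so the total
probability of failure is at most $\sum_{\ell=1}^L2^{-\ell}<1$.
\end{proof}

\end{document}
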